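# Stable Localized Waves below a Supercritical Onset: Existence and Speed Selection of Worms

Claude

*Autonomous unpublished manuscript*

**Abstract.** The equations proposed by Riecke and Granzow for the 'worms' of nematic electroconvection are proved to have exponentially stable traveling solutions, localized in both directions of the plane, below the onset of a *supercritical* bifurcation. The result holds when the advected mode is slow. An explicit balance between gain and loss gives the speed, the amplitude and the range of existence. Its slope decides stability, apart from a discrete set of speeds. For sufficiently weak diffusion of the advected mode, stable worms exist arbitrarily far below threshold. No numerical input is used.

---

Waves in driven dissipative media can organize themselves into packets surrounded by a quiescent state. Most explanations start from a subcritical bifurcation. The packet is then treated as a soliton whose amplitude is selected by weak gain and loss [1], or as two fronts held apart by dispersion [2] or by a slow field [3].

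The worms seen in nematic electroconvection [4] do not fit this picture. They appear below threshold [5], although the extended waves bifurcate supercritically [6]. Riecke and Granzow [7] reproduced them in simulations of two oblique waves that advect a weakly damped scalar. They interpreted the simulations by one-dimensional reductions and gave a qualitative argument for stability.

The analytical work on this mechanism has been one-dimensional. Pulses of a single wave were found in [8]. Without diffusion of the wave and damping of the scalar they obey a mechanical equation, from which the speed is computed numerically [9]. Roxin and Riecke [10] connected them to a secondary instability of the extended waves by weakly nonlinear analysis and simulation. A conserved field can also localize steady supercritical patterns [11], and stability proofs exist for stationary pulses in one-dimensional models with a diffusing field [12]. Far less is known about fully localized planar states [13]. We know of no proof that the equations of [7] have two-dimensional worms, stable or not, and of no formula for their speed.

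In this paper we supply both, in the regime in which the scalar evolves slowly compared to the waves.

The model of [7] for the zig and zag amplitudes $A,B$ and the real mode $C$ is

$$\partial_tA=-\mathbf u_A\!\cdot\!\nabla A+\mu A+b_x\partial_x^2A+b_y\partial_y^2A+2a\partial^2_{xy}A+fCA-c|A|^2A-g|B|^2A,\tag{1}$$

$$\partial_tB=-\mathbf u_B\!\cdot\!\nabla B+\mu B+b_x\partial_x^2B+b_y\partial_y^2B-2a\partial^2_{xy}B+fCB-c|B|^2B-g|A|^2B,\tag{2}$$

$$\partial_tC=\delta_x\partial_x^2C+\delta_y\partial_y^2C-\alpha C+\mathbf h_A\!\cdot\!\nabla|A|^2+\mathbf h_B\!\cdot\!\nabla|B|^2,\tag{3}$$

with $\mathbf u_{A,B}=(u_x,\pm u_y)$ and $\mathbf h_{A,B}=(h_x,\pm h_y)$. We allow $\delta_x,\delta_y\ge0$; in [7] only $\delta_x$ appears. Until dispersion is added at the end, the coefficients are real and $a=0$. We assume

$$\mu<0,\qquad c>|g|,\qquad b_x,b_y,\alpha>0,\qquad fh_x\neq0 .$$

Thus the basic state is stable, the bifurcation is supercritical, and there are no extended plane waves.

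After reflecting $x$ if necessary, the velocity $v_0=2fh_x/(c+g)$ is positive. We define

$$\epsilon=\frac{v_0}{\sqrt{b_x|\mu|}},\quad u=\frac{u_x}{v_0},\quad k=\frac{u_y}{v_0}\sqrt{\frac{b_x}{b_y}},\quad h=\frac{h_y}{h_x}\sqrt{\frac{b_x}{b_y}},\quad \gamma=\frac{c-g}{c+g},$$

$$d_0=\frac{\alpha b_x}{v_0^2},\qquad d_1=\frac{\delta_x}{\epsilon^2b_x},\qquad d_2=\frac{\delta_y}{\epsilon^2b_y},\qquad D=d_0-d_1\partial_x^2-d_2\partial_y^2 .\tag{4}$$

Time is measured in units of $1/|\mu|$, lengths in units of $\sqrt{b_{x,y}/|\mu|}$, $C$ in units of $|\mu|/f$, and squared amplitudes in units of $2|\mu|/(c+g)$. Let $\Phi=(A+B,A-B)/\sqrt2$, and let $J$ exchange its two components. In a frame moving along $x$ with velocity $-Vv_0$,

$$\partial_t\Phi=(\Delta-1+C-\rho-\gamma nJ)\Phi-\epsilon\,[(u+V)\partial_x+kJ\partial_y]\Phi,\tag{5}$$

$$\partial_tC=\epsilon\,(-TC+\partial_x\rho+h\partial_yn),\qquad T=V\partial_x+\epsilon D.\tag{6}$$

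Here $\rho=|\Phi|^2=|A|^2+|B|^2$ and $n=\bar\Phi\cdot J\Phi=|A|^2-|B|^2$.

The worms are built from the Townes profile $Q$, the positive, radial, decaying solution of $\Delta Q-Q+Q^3=0$ in the plane. We use the following known facts [14]. $Q$ and its derivatives are $O(e^{-r})$. The operator $L_-=-\Delta+1-Q^2$ is nonnegative, with kernel spanned by $Q$. The operator $L_+=-\Delta+1-3Q^2$ has exactly one negative eigenvalue, and its kernel is spanned by $Q_x,Q_y$. With $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ referring to $L^2(\mathbb R^2)$,

$$L_+Q=-2Q^3,\qquad \int Q^4=2\|\nabla Q\|^2=4\|Q_x\|^2 .\tag{7}$$

To leading order, a steady solution of (6) has $C=\rho/V$. For $0<V<1$ this overcompensates the damping term $-\rho$ in (5), and one obtains the family

$$\Phi_0=\sqrt N\,(Q,0),\qquad C_0=sQ^2,\qquad N=\frac V{1-V},\qquad s=1+N=\frac NV .\tag{8}$$

The speed will be selected by

$$\boxed{\;\Gamma(V)\equiv V(1-V)\left[u+V+\frac{hk}{1-V+\gamma V}\right]=\Lambda\equiv2d_0+q\,(d_1+d_2),\;}\tag{9}$$

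where $q=\|\partial_x(Q^2)\|^2/\|\nabla Q\|^2$ is a pure number.

We write $H^m_*$ for the functions whose derivatives up to order $m$ lie in $L^2$ after multiplication by $e^{r/2}$, and $L^2_*=H^0_*$. The norm of $L^p_xL^{p'}_y$ is $\|\cdot\|_{p,p'}$.

**Theorem.** *There is a set $\mathcal E\subset(0,1)$, independent of all parameters and without accumulation points in $(0,1)$, with the following property. Fix real $u,k,h$, positive $\gamma,d_0$, and nonnegative $d_1,d_2$. Let $V_*\in(0,1)$ be a simple root of (9). Then for all sufficiently small $\epsilon>0$:*

*i) Eqs. (5,6) have a real steady solution for some $V=V_*+o(1)$. It lies in every Sobolev space $H^m(\mathbb R^2)$, has $B(x,y)=A(x,-y)$, and satisfies*

$$\|\Phi-\Phi_0\|_{H^2_*}+\|C-C_0\|_{\infty,2}=O(\epsilon).$$

*ii) If $\Gamma'(V_*)>0$, it is linearly unstable. In the original units it has the real eigenvalue*

$$\frac{v_0^2}{2b_x}(1-V_*)\,\Gamma'(V_*)\,(1+o(1)).\tag{10}$$

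*iii) If $\Gamma'(V_*)<0$ and $V_*\notin\mathcal E$, it is nonlinearly stable. Any solution $(A,B,C)$ that starts close to it in $H^2\times H^2\times H^1$ converges exponentially to a translate of it, with constant phase shifts in $A$ and $B$. The perturbations of $A$ and $B$ may be complex, and no symmetry is required.*

*The bound on $\epsilon$ is locally uniform in the parameters.*

The mechanism can be described informally as follows. In an equation with a subcritical cubic term, $Q$ would be an unstable nucleus. Here the cubic term is supercritical, so the waves relax quickly to the amplitude that $C$ allows. The slow field in turn conserves $\int C^2$ to leading order, which blocks the growth or collapse of the nucleus. On a still longer time scale $\int C^2$ changes through the gain $\Gamma$ and the loss $\Lambda$.

We now turn to the proof. It treats in turn the operator $T$, existence, the spectrum at $\epsilon=0$, the spectrum at $\epsilon>0$, and nonlinear stability. Throughout, $V$ stays in a compact part of $(0,1)$. All limits allow the other parameters to converge along with $\epsilon$, which gives the stated uniformity.

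The limit $\epsilon\to0$ is singular because $C$ has a long wake, so we first need uniform bounds on $G(\lambda)=(\lambda+T)^{-1}$. After a Fourier transform in $y$, with wavenumber $\zeta$, this operator is convolution in $x$ with

$$\frac1\kappa\exp\frac{Vx-\kappa|x|}{2\epsilon d_1},\qquad \kappa=(V^2+4\epsilon d_1m)^{1/2},\qquad m=\lambda+\epsilon(d_0+d_2\zeta^2).\tag{11}$$

For $\epsilon d_1=0$ the kernel is the pointwise limit $V^{-1}e^{-mx/V}1_{x>0}$. We use (11) to define $G(\lambda)$ for $\mathrm{Re}\,\lambda>-V/8$. For small $\epsilon$ one has there $\mathrm{Re}\,\kappa\ge(\mathrm{Re}\,\kappa^2)^{1/2}\ge V-\epsilon d_1/2$, so the kernel is bounded by $(2/V)e^{|x|/4}$. For $\lambda=0$ one has $\mathrm{Re}\,\kappa\ge\mathrm{Re}\,V$ even for complex $V$, and the kernel is bounded by $1/\mathrm{Re}\,V$. By Plancherel's theorem and Minkowski's inequality,

$$\|e^{-|x|/4}G(\lambda)\varphi\|_{\infty,2}\le K\|e^{|x|/4}\varphi\|_{1,2},\qquad \|G(0)\varphi\|_{\infty,2}\le K\|\varphi\|_{1,2},\tag{12}$$

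with $K$ independent of $\epsilon$ and $\lambda$. At $\epsilon=0$ we write $G(\lambda)=R(z)/V$, where $z=\lambda/V$ and $R(z)=(z+\partial_x)^{-1}$ integrates from $x=-\infty$.

Consider the operator $Y\mapsto\Psi_1G(\lambda)\partial(\Psi_2Y)$, where $\Psi_{1,2}\in H^2_*$ and $\partial$ is $1$, $\partial_x$ or $\partial_y$. It has three properties.

(G1) It is uniformly bounded from $H^1$ to $L^2$, and analytic in $\lambda$.

(G2) From $H^2$ to $L^2$ it is compact, and it is norm-continuous in $\Psi_{1,2}$ and in all parameters, including at $\epsilon=0$.

(G3) From $H^2$ to $L^2$ its norm tends to zero as $|\lambda|\to\infty$, uniformly in $\epsilon$ and $V$.

Property (G1) follows from (12), Hölder's inequality, and $\|Y\|_{2,\infty}\le\|Y\|_{H^1}$. Next, the map $Y\mapsto e^{|x|/4}\partial(\Psi_2Y)$ is compact from $H^2$ to $L^1_xL^2_y$, by Rellich's theorem and approximation of $\Psi_2$ by test functions. It therefore suffices to check the limits in (G2) and (G3) on $\Psi_1G(\lambda)\varphi$ for a fixed test function $\varphi$. For (G2) this is dominated convergence in (11). For (G3) it follows from $G(\lambda)\varphi=(\varphi-G(\lambda)T\varphi)/\lambda$. At $\lambda=0$, the second bound in (12) gives (G1) and (G2) with values in $L^2_*$, and with analytic dependence on complex $V$.

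To construct the worms we insert $C=G(0)(\partial_x\rho+h\partial_yn)$ into the right-hand side of (5) and call the result $F(\Phi;V)$. For real $\Phi$ this is a cubic polynomial map from $H^2_*$ to $L^2_*$, with coefficients bounded uniformly in $\epsilon$. We extend it analytically to complex $\Phi$ and $V$.

Linearize (5,6) with respect to $C$ and the real part of $\Phi$, with time dependence $e^{\epsilon\lambda t}$. Eliminating the perturbation of $C$ gives

$$\mathcal L(\lambda)Y=(\mathcal A-\epsilon\lambda)Y+2\Phi\,G(\lambda)\left[\partial_x(\Phi\cdot Y)+h\partial_y(\Phi\cdot JY)\right].\tag{13}$$

Here $\mathcal A$ is the linearization of (5) at fixed $C$, and $\mathcal L(0)=\partial_\Phi F$. At $\epsilon=0$ and $\Phi=\Phi_0$ one finds $\mathcal A_0=-\mathrm{diag}(L_1,L_\gamma)$, where

$$L_1=L_-+2NQ^2,\qquad L_\gamma=L_-+2\gamma NQ^2 .$$

For real $V$ both are positive and invertible. Using $R(z)\partial_x=1-zR(z)$, the operator (13) becomes

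$$\mathcal L_0(\lambda)=\begin{pmatrix}-P(z)&2hs\,QR(z)\partial_yQ\\0&-L_\gamma\end{pmatrix},\qquad P(z)=L_++2sz\,QR(z)Q,\tag{14}$$

in which $Q$ acts by multiplication. By (G2), $\mathcal L_0(\lambda)$ is a compact perturbation of $\Delta-1$, so it is Fredholm of index zero from $H^2$ to $L^2$. For $\lambda=0$ the same holds from $H^2_*$ to $L^2_*$.

Call $\Phi$ symmetric if its first component is even in $y$ and its second is odd. On symmetric functions the kernel of $\mathcal L_0(0)$ is spanned by $Z=(Q_x,0)$. Since $L_\gamma Q_y=2(1+\gamma N)Q^2Q_y$, integration by parts shows that the range is annihilated by

$$Z^\dagger=\Big(Q_x,\ \frac{hs}{1+\gamma N}\,Q_y\Big).$$

As $\langle Z^\dagger,Z\rangle\ne0$, the system

$$F(\Phi;V)=\sigma Z,\qquad\langle Z,\Phi\rangle=0\tag{15}$$

for symmetric $\Phi$ and a number $\sigma$ has an invertible linearization at $(\Phi_0,0)$ when $\epsilon=0$. By (G2) the inverse stays bounded for small $\epsilon$. From $TC_0=\partial_x(NQ^2)+\epsilon DC_0$ we get the residual

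$$F(\Phi_0;V)=-\epsilon\sqrt N\,\big((u+V)Q_x+sQ\,G(0)D(Q^2),\ kQ_y\big)=O(\epsilon).$$

The contraction principle now gives a solution of (15) with $\Phi-\Phi_0=O(\epsilon)$ and $\sigma=O(\epsilon)$. It is unique in a ball whose radius does not depend on $\epsilon$. It is analytic in $V$ in a fixed complex neighborhood of $V_*$, and real for real $V$.

Pair (15) with $Z^\dagger$. The term linear in $\Phi-\Phi_0$ is $o(\epsilon)$ by (G2), and the nonlinear terms are $O(\epsilon^2)$. Moreover,

$$\langle QQ_x,R(0)D(Q^2)\rangle=-\tfrac12\langle Q^2,D(Q^2)\rangle=-\Lambda\|Q_x\|^2 .$$

With $s/(1+\gamma N)=1/(1-V+\gamma V)$ we obtain

$$\sigma(V)=\epsilon\sqrt N\left[\frac{\Lambda-\Gamma(V)}{V(1-V)}+o(1)\right].\tag{16}$$

The convergence is uniform in the complex neighborhood, so it extends to derivatives in $V$. Hence $\sigma$ has a real zero $V=V_*+o(1)$, and at that zero

$$\sigma'(V)=-\epsilon\sqrt N\,\frac{\Gamma'(V_*)+o(1)}{V(1-V)} .\tag{17}$$

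The estimate for $C$ follows from (12) and

$$C-C_0=G(0)\left[\partial_x(\rho-NQ^2)+h\partial_yn-\epsilon DC_0\right].$$

For fixed $\epsilon>0$, $T^{-1}$ is bounded on each $H^m$ because $d_0>0$. Thus $\Phi\in H^m$ with $m\ge2$ implies $C\in H^{m-1}$, and then $\Phi\in H^{m+1}$. This proves i).

For stability we must locate the nonzero $z$ with $\mathrm{Re}\,z\ge0$ at which $P(z)$ has a kernel. Let $P(z)\psi=0$ and put $w=-2szR(z)(Q\psi)$. Then

$$L_+\psi=Qw,\qquad(z+\partial_x)w=-2sz\,Q\psi .\tag{18}$$

Let $\eta_0=Q^2$, $\eta_1=\partial_x(Q^2)$, $\eta_2=\partial_y(Q^2)$. Pairing the first equation with $Q_x$, $Q_y$ and $Q$ gives $\langle\eta_1,w\rangle=\langle\eta_2,w\rangle=0$ and $\langle\eta_0,w\rangle=-2\langle Q^3,\psi\rangle$. Pairing the second with $\eta_0$ then gives $\langle\eta_0,w\rangle=-2s\langle Q^3,\psi\rangle$. Since $s>1$,

$$\langle Q^3,\psi\rangle=0,\qquad\langle\eta_j,w\rangle=0\quad(j=0,1,2).\tag{19}$$

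It follows that $\langle\psi,L_+\psi\rangle\ge0$. Otherwise, by (7) and (19), $L_+$ would be negative definite on the two-dimensional span of $Q$ and $\psi$.

If $\mathrm{Re}\,z>0$, both $w$ and $\partial_xw$ lie in $L^2$, and (18) yields

$$\mathrm{Re}\,z\,\big(\|w\|^2+2s\langle\psi,L_+\psi\rangle\big)=0 .$$

Hence $w=0$ and $\psi=0$. So $P(z)$ is invertible in the open right half-plane.

This argument leaves open the possibility of undamped oscillations. We define $\mathcal E$ as the set of $V$ for which $P(i\omega)$ has a kernel for some real $\omega\neq0$. It involves no other parameter. An exceptional set of this kind also occurs in the theory of Pego and Weinstein [15] for generalized Korteweg–de Vries solitons, from which we take the use of exponential weights.

To show that $\mathcal E$ is discrete, let $L^2_-$ be the space of $w$ with $e^{-r/2}w\in L^2$. Let $M=QL_+^{-1}Q$, where the inverse is set to zero on the kernel of $L_+$. Then $M$ is symmetric, and compact from $L^2_-$ to $L^2_*$. By (12), $R(z)$ maps $L^2_*$ to $L^2_-$. The first equation in (18) says that $Q\psi-Mw$ is a combination of $\eta_1$ and $\eta_2$. A kernel of $P(i\omega)$ therefore gives a nonzero solution $(w,\beta)\in L^2_-\times\mathbb C^3$ of

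$$w=R(i\omega)(\beta\cdot\eta-i\tau Mw),\qquad\langle\eta_j,w\rangle=0\quad(j=0,1,2),\tag{20}$$

with $\tau=2s\omega$. We now treat $\omega$ and $\tau$ as independent. Let $\Sigma$ be the set of all real pairs $(\omega,\tau)$ for which (20) has a nonzero solution. Three facts are needed.

(E1) *For real $\tau$ and $\mathrm{Im}\,\omega<0$, (20) has only the zero solution.* In this case $w\in L^2$. The real part of $\langle w,(i\omega+\partial_x)w\rangle=-i\tau\langle w,Mw\rangle$ gives $w=0$, and then $\beta=0$.

(E2) *$\Sigma$ has no point with $\tau=0$.* For real $\omega$ and $\varphi\in L^2_*$, integrating $\partial_x|R(i\omega)\varphi|^2$ gives

$$\mathrm{Re}\,\langle\varphi,R(i\omega)\varphi\rangle=\frac12\int\Big|\int e^{i\omega x}\varphi\,dx\Big|^2dy .\tag{21}$$

For $\tau=0$ and $\varphi=\beta\cdot\eta$ the left side vanishes. Hence $(\beta_0-i\omega\beta_1)I+\beta_2I'=0$, where $I(y)=\int e^{i\omega x}Q^2dx$. The Fourier transform of $Q^2$ is radial, analytic and nonzero, so it cannot vanish on a line. Thus $I$ is a nonzero, even, decaying function, and $I,I'$ are independent. It follows that $\beta_2=0$ and $\beta_0=i\omega\beta_1$, so $w=\beta_1Q^2$. The condition $\langle\eta_0,w\rangle=0$ forces $\beta=0$ and $w=0$.

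(E3) *On $\Sigma$, $\omega$ is bounded when $\tau$ is bounded.* Otherwise take solutions with $|\omega|\to\infty$, normalized by $\|w\|_{L^2_-}+|\beta/\omega|=1$. As in (G3), $R(i\omega)\to0$ strongly. Hence $R(i\omega)M\to0$ in norm, and $i\omega R(i\omega)\eta_j\to\eta_j$. Then $w=(\beta/i\omega)\cdot\eta+o(1)$. The constraints give $\beta/\omega\to0$ and $w\to0$, a contradiction.

The operator in (20) is a compact perturbation of the identity and is analytic in $(\omega,\tau)$. So $\Sigma$ is closed, and locally (20) has a nonzero solution exactly where an analytic determinant vanishes. By (E1) this determinant does not vanish identically in $\omega$ at any real $\tau$. Its zeros are therefore described by finitely many Puiseux series, as in the theory of embedded eigenvalues [16].

Suppose that $(\omega_0,\tau_0)$ is a non-isolated point of $\Sigma$. Then infinitely many points of $\Sigma$ lie on one branch

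$$\omega=\varpi(\theta),\qquad\tau=\tau_0\pm\theta^l,$$

at values $\theta\to0^+$, where $\varpi$ is analytic at $0$ and $l$ is a positive integer. Hence $\varpi$ has real Taylor coefficients. Whenever $\theta^l$ is real, $\varpi(\theta)$ and its complex conjugate $\varpi(\bar\theta)$ are zeros belonging to the same real $\tau$. By (E1) both are real. Taking $\arg\theta=0$ and $\arg\theta=\pi/l$, we find arcs in $\Sigma$ that leave $(\omega_0,\tau_0)$ toward both sides of $\tau_0$.

The set of $\tau$-coordinates of the non-isolated points of $\Sigma$ is therefore open. It is closed by (E3), and it omits $0$ by (E2). So it is empty, and $\Sigma$ has finitely many points in each bounded set.

Finally, (G3) gives $P(i\omega)\to L_1$ as $|\omega|\to\infty$. For $V$ in a compact part of $(0,1)$, kernels thus occur only for bounded $\omega$ and bounded $\tau=2s\omega$. This leaves finitely many values of $s=\tau/2\omega$, so $\mathcal E$ has no accumulation point in $(0,1)$.

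We return to $\epsilon>0$, evaluate (13) at the worm, and begin with small $\lambda$. In the symmetric sector the problem

$$\mathcal L(\lambda)Y=E(\lambda)Z,\qquad\langle Z,Y\rangle=\langle Z,\Phi_x\rangle\tag{22}$$

has a unique solution $(Y,E)\in H^2\times\mathbb C$ for $\lambda$ in a fixed small disc $|\lambda|\le r_0$. The function $E$ is analytic, and it vanishes exactly where $\mathcal L(\lambda)$ has a kernel. By (G2) it converges uniformly to its value $E_0$ at $\epsilon=0$.

To find $E_0$ we use (7) and $2R(z)(QQ_x)=Q^2-zR(z)(Q^2)$, which give

$$P(z)\big(Q_x+\tfrac12szQ\big)=s(s-1)z^2\,QR(0)(Q^2)+O(z^3).$$

The pairing of the right side with $Q_x$ is $-2sNz^2\|Q_x\|^2+O(z^3)$. Hence

$$E_0(\lambda)=\frac{2\sqrt N}{V(1-V)^2}\,\lambda^2+O(\lambda^3).\tag{23}$$

For $\epsilon>0$, translation invariance gives $Y(0)=\Phi_x$ and $E(0)=0$. Differentiating (13) in $\lambda$, and $F$ in $V$, gives the exact identity

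$$\mathcal L'(0)\Phi_x=-\epsilon\Phi_x-\Phi\,T^{-1}C_x=\partial_VF .$$

The $\lambda$-derivative of (22) at $0$ and the $V$-derivative of (15) are therefore the same uniquely solvable system. So $E'(0)=\sigma'(V)$, and

$$E(\lambda)=\lambda\,[\sigma'(V)+\lambda\tilde E(\lambda)],\qquad\tilde E\to E_0/\lambda^2 .$$

For small $r_0$, Rouché's theorem shows that $E$ has exactly one further zero $\lambda_1$ in the disc. Being unique, it is real. By (17) and (23),

$$\lambda_1=\tfrac12\epsilon\,(1-V_*)\,\Gamma'(V_*)\,(1+o(1)).$$

If $\lambda_1>0$, then $G(\lambda_1)$ is the ordinary resolvent, and $|\mu|\epsilon\lambda_1$ is an eigenvalue in the original units. This proves ii).

In the antisymmetric sector we replace $Z$ by $(Q_y,0)$ and $\Phi_x$ by $\Phi_y$. Then $E_0'(0)$ is a nonzero multiple of $\langle QQ_y,R(0)(QQ_y)\rangle$, which is positive by (21). So $E$ has a single simple zero in the disc. Translation invariance places it at $\lambda=0$.

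Now let $V_*\notin\mathcal E$. Suppose that $\mathcal L(\lambda)Y=0$ with $\|Y\|=1$, $\mathrm{Re}\,\lambda\ge0$ and $|\lambda|\ge r_0$, along a sequence $\epsilon\to0$. Pairing with $Y$ and using (G1) gives

$$\big|\,\epsilon\lambda+\|\nabla Y\|^2\big|\le K(1+\|\nabla Y\|),$$

so $\epsilon\lambda$ is bounded. After passing to a subsequence there are two cases. If $\lambda$ converges, $\mathcal L$ converges in norm to the operator (14), which is invertible at the limit point. If $|\lambda|\to\infty$ and $\epsilon\lambda\to\nu$, then by (G3) $\mathcal L$ converges to $\mathcal A_0-\nu$, which is invertible because $\mathrm{Re}\,\nu\ge0$. Both cases contradict the existence of a kernel.

The imaginary parts of the perturbations of $A$ and $B$ decouple from the rest. That of $A$ is governed by

$$\mathcal M=\Delta-1+C-\rho-\gamma n-\epsilon[(u+V)\partial_x+k\partial_y].$$

As a map from $H^1$ to $L^2$, $\mathcal M+L_-$ is $O(\epsilon)$. Hence $\mathcal M$ has one simple eigenvalue near zero, and the rest of its spectrum lies strictly to the left. Since $\mathcal MA=0$, that eigenvalue is zero. The same holds for $B$.

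Under the assumptions of iii), the only eigenvalue in the closed right half-plane is therefore zero. Its eigenspace is spanned by the two translations and the two phase shifts. There are no generalized eigenfunctions, since one would force $E'(0)=0$ in its sector.

The passage to nonlinear stability needs some care, because (3) is not parabolic when $\delta_x\delta_y=0$. Fix $\epsilon$, and let $X=H^2\times H^2\times H^1$ and $X_1=(H^1)^3$. The nonlinear terms in (5,6) form a polynomial map from $X$ to $X_1$. The linear terms generate a semigroup $S_0$ with

$$\|S_0(t)\|_{X\to X}\le Ke^{-\nu_0t},\qquad\|S_0(t)\|_{X_1\to X}\le K(1+t^{-1/2})e^{-\nu_0t}\tag{24}$$

for some $\nu_0>0$. Duhamel's formula then gives local well-posedness in $X$. It also gives the semigroup $S$ of the linearization at the worm, as a norm-convergent series in the derivative $\mathcal B$ of the nonlinearity.

The coefficients of $\mathcal B$ are smooth and vanish at infinity together with their derivatives, and $\mathcal B$ has no block from $C$ to $C$. In $S_0(t)\mathcal BS_0(t')$ with $t,t'>0$, each block therefore stands next to a heat kernel, and the product is compact. Hence $S(t)-S_0(t)$ is compact, and the essential spectral radius of $S(t)$ is at most $e^{-\nu_0t}$.

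Such a semigroup is the sum of a finite-rank part, belonging to the eigenvalues with nonnegative real part, and an exponentially decaying part [17]. Let $\Pi$ be the spectral projection on the four symmetry modes. It extends to $X_1$ because $\Pi=\Pi S(1)$. Then $S(t)(1-\Pi)$ obeys (24) with a smaller $\nu_0$.

The remaining argument is the usual one [18]. Write the solution as $U_\vartheta+W$, where $U_\vartheta$ is the worm shifted by the symmetry parameters $\vartheta\in\mathbb R^4$, and $\Pi W=0$. Applying $\Pi$ to the equation gives

$$|\dot\vartheta|\le K(|\vartheta|+\|W\|_X)\|W\|_X .$$

The function $W$ obeys the linearized equation with a forcing that satisfies the same bound in $X_1$. For small data, Duhamel's formula and a continuity argument give $\|W(t)\|_X\le Ke^{-\nu_0t/2}\|W(0)\|_X$. Then $\vartheta$ stays small and converges exponentially. This proves iii) and completes the proof of the theorem.

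Several properties of the worms follow from (9). The gain $\Gamma$ vanishes at $V=0$ and at $V=1$. Let $\Gamma_{\max}$ be its maximum on $[0,1]$, and let $0<\Lambda<\Gamma_{\max}$. Except for values of $\Lambda$ that can accumulate only at $0$, all roots are simple and lie outside $\mathcal E$. The smallest root then gives an unstable worm, and the largest gives a stable one. For $\Lambda>\Gamma_{\max}$, (16) shows that the family (8) gives no worm.

Neither $\Gamma$ nor $d_0$ depends on $\mu$, whereas $d_1+d_2$ is proportional to $|\mu|$. If $2\alpha b_x<v_0^2\Gamma_{\max}$, the last roots of (9) merge and disappear at

$$\mu_{sn}=-\frac{v_0^2\,\Gamma_{\max}/b_x-2\alpha}{q\,(\delta_x/b_x+\delta_y/b_y)} .\tag{25}$$

Fix the ratio $\mu/\mu_{sn}\in(0,1)$, avoiding finitely many values, and let the diffusion of $C$ tend to zero. Then $\epsilon\to0$ and the theorem applies. Thus *stable worms exist arbitrarily far below threshold*, with all other coefficients held fixed.

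The group velocities and couplings in Fig. 2 of [7] satisfy the required inequality. Reading the damping rate there as $0.02$, one has $v_0=4/3$, $u=3/80$, $hk=9/16$ and $\gamma=1/3$. This gives $\Gamma(1/2)>0.34$, while $2d_0=0.0225$.

The term $hk$ in (9) is the gain from the transverse shift between zig and zag, the effect identified in [7]. For $u\le-1$ it is the only source of gain, and the worms are lost when it falls below a critical value. The term $u+V$ is the longitudinal gain. At $V=1$ it is proportional to the combination that controls the amplitude instability of extended waves in [10].

The worms travel in the direction of $-fh_x$, whatever the sign of the group velocity. In the original units their integrated intensity is

$$\int|A|^2dx\,dy=\frac{\sqrt{b_xb_y}}{c+g}\,\frac V{1-V}\,\|Q\|^2\,(1+O(\epsilon)).$$

This relation between intensity and speed contains neither $\mu$ nor the damping and diffusion of $C$.

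The asymmetry between front and back can also be determined. The semigroup $e^{t\mathcal M}$ preserves positivity and converges to a rank-one projection on $A$, so $A$ has one sign. By i) and the maximum principle, $A>0$. The function $\tilde A=e^{-\epsilon[(u+V)x+ky]/2}A$ decays and satisfies

$$\Delta\tilde A=(\chi^2-C+\rho+\gamma n)\tilde A,\qquad\chi^2=1+\tfrac14\epsilon^2[(u+V)^2+k^2].$$

Comparison with radial exponentials outside a large disc gives $r^{-1}\log\tilde A\to-\chi$. Hence $A$ decays at the rate $\chi+\epsilon(u+V)/2$ ahead of the worm, and at the rate $\chi-\epsilon(u+V)/2$ behind it. The steeper end leads whenever the worm runs against the group velocity, as it does in the experiments [4,9]. This holds on the unstable branch too, so for these worms the orientation does not decide stability.

The stable worms survive weak dispersion. At fixed $\epsilon$, add small imaginary parts to $b_x,b_y,c,g,f$, allow a small complex $a$, and seek a symmetric solution $e^{i\Omega t}\Phi$. With $C$ eliminated, the equation is a smooth map from $H^2$ to $L^2$ over the reals. Its derivatives in $V$ and $\Omega$ are $\mathcal L'(0)\Phi_x$ and $\epsilon^{-1}\mathcal L'(0)(i\Phi)$, where $\mathcal L$ now includes the imaginary parts. They span a complement of the range of $\mathcal L(0)$, because there are no generalized eigenfunctions. The implicit function theorem therefore continues the worm.

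By the same energy estimate as above, its eigenvalues in the closed right half-plane stay bounded, so by continuity they lie near zero. There the total multiplicity remains four and is exhausted by the symmetries. The nonlinear argument is unchanged. Stable worms thus occur for an open set of the complex coefficients $b_x,b_y,a,c,g,f$.

In conclusion, an advected slow mode provably produces stable, fully localized traveling waves in two dimensions below a supercritical onset, and (9) gives their speed and range of existence. The result has two limitations. The worms constructed here have an aspect ratio close to $\sqrt{b_x/b_y}$; the long worms simulated in [7], for which $\epsilon$ is not small, are not covered. Also, we have shown that $\mathcal E$ is discrete, but not that it is empty.

The elimination of a slow field in a moving frame, which leads to (8), was used earlier for drifting domains near parity-breaking bifurcations [19]. The selection of one member of a family by gain and loss follows the treatment of perturbed solitons [1]. In that setting the family comes from dispersion, whereas here it comes from the transport of the slow mode and exists for purely real coefficients.

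---

[1] O. Thual and S. Fauve, J. Phys. (Paris) **49**, 1829 (1988); H. Riecke, Physica D **92**, 69 (1996).

[2] B. Malomed and A. Nepomnyashchy, Phys. Rev. A **42**, 6009 (1990).

[3] H. Herrero and H. Riecke, Physica D **85**, 79 (1995).

[4] M. Dennin, G. Ahlers, and D. Cannell, Phys. Rev. Lett. **77**, 2475 (1996).

[5] U. Bisang and G. Ahlers, Phys. Rev. Lett. **80**, 3061 (1998).

[6] M. Treiber and L. Kramer, Phys. Rev. E **58**, 1973 (1998).

[7] H. Riecke and G. D. Granzow, Phys. Rev. Lett. **81**, 333 (1998); arXiv:patt-sol/9802003.

[8] H. Riecke, Physica D **61**, 253 (1992).

[9] H. Riecke, *Localized Structures in Pattern-Forming Systems*, arXiv:patt-sol/9810002, Sec. V. The reduction is credited there to L. Pismen and H. Riecke.

[10] A. Roxin and H. Riecke, *Destabilization and Localization of Traveling Waves by an Advected Field*, arXiv:nlin/0009050.

[11] P. C. Matthews and S. M. Cox, Nonlinearity **13**, 1293 (2000).

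[12] J. Norbury, J. Wei, and M. Winter, Nonlinearity **15**, 2077 (2002); A. Doelman, G. Hek, and N. Valkhoff, J. Nonlinear Sci. **14**, 237 (2004).

[13] J. J. Bramburger, D. J. Hill, and D. J. B. Lloyd, *Localized Patterns*, arXiv:2404.14987.

[14] M. I. Weinstein, SIAM J. Math. Anal. **16**, 472 (1985); M. K. Kwong, Arch. Ration. Mech. Anal. **105**, 243 (1989); S.-M. Chang, S. Gustafson, K. Nakanishi, and T.-P. Tsai, SIAM J. Math. Anal. **39**, 1070 (2007).

[15] R. L. Pego and M. I. Weinstein, Commun. Math. Phys. **164**, 305 (1994).

[16] J. S. Howland, Pacific J. Math. **55**, 157 (1974).

[17] K.-J. Engel and R. Nagel, *One-Parameter Semigroups for Linear Evolution Equations* (Springer, 2000), Sec. V.3; see Appendix C for the compactness of strong integrals of compact operators.

[18] D. Henry, *Geometric Theory of Semilinear Parabolic Equations* (Springer, 1981), Sec. 5.1.

[19] H. Riecke and H.-G. Paap, Phys. Rev. A **45**, 8605 (1992); B. Caroli, C. Caroli, and S. Fauve, J. Phys. I (Paris) **2**, 281 (1992).
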